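\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Propx}[Thx]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}
\newtheorem{Example}[Prop]{Example}
\newtheorem{Def}[Prop]{Definition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
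\newcommand{\tX}{\widetilde{X}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bdelta}{\boldsymbol{\delta}}

\title{Equilibrium states of $\mathscr{B}$-free and $\mathscr{B}$-admissible subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\sB\subset\N$, let $\tX_\eta$ be the hereditary closure of the $\sB$-free subshift and let $X_\sB\supset\tX_\eta$ be the $\sB$-admissible subshift. Bartnicka, Kasjan, Ku\l aga-Przymus and Lema\'nczyk proved that $\tX_\eta$ has exactly one measure of maximal entropy. We show that, for every $\sB$, it has exactly one equilibrium state for each continuous potential whose Birkhoff sums have distortion $V_n$ with $\liminf V_n/\log n<1$. This includes all H\"older potentials, and the constant $1$ is optimal.

We then determine all measures of maximal entropy of $X_\sB$, again for every $\sB$. Intrinsic ergodicity of $X_\sB$ is equivalent to the connectedness of explicit graphs indexed by prime powers. The number of ergodic measures of maximal entropy can be any positive integer, $\aleph_0$ or $2^{\aleph_0}$; for the abundant numbers it is $2^{\aleph_0}$. All H\"older potentials on $X_\sB$ have unique equilibrium states if and only if the taut set associated with $\sB$ is pairwise coprime. The results on $X_\sB$ rest on a description of the cases of equality in Rogers' sieve inequality.
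\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
\paragraph{Three subshifts}
Given $\sB\subset\N$, put $\cm_\sB=\bigcup_{b\in\sB}b\Z$, $\cf_\sB=\Z\setminus\cm_\sB$ and $\eta=\mathbf 1_{\cf_\sB}$. Bartnicka, Kasjan, Ku\l aga-Przymus and Lema\'nczyk~\cite{BKKL} studied the left shift $S$ on
$$X_\eta\subset\tX_\eta\subset X_\sB\subset\{0,1\}^\Z .$$
Here $X_\eta$ is the orbit closure of $\eta$, and $\tX_\eta$ consists of the sequences lying coordinatewise below a point of $X_\eta$. The \emph{admissible} subshift $X_\sB$ consists of the sequences whose support misses a residue class modulo each $b\in\sB$. We may and do assume that $\sB$ is \emph{primitive}: none of its elements divides another. We write $\cP(X)$ for the set of $S$-invariant probability measures on $X$. Logarithms, also in entropy, are natural.

\paragraph{Intrinsic ergodicity}
The square-free subshift has a unique measure of maximal entropy by a theorem of Peckner~\cite{Pe}. This was extended to infinite coprime $\sB$ with $\sum 1/b<\infty$ in~\cite{KLW}, and to $\tX_\eta$ for arbitrary $\sB$ in \cite[Theorem~J]{BKKL}. Dymek, Ku\l aga-Przymus and Sell~\cite{DKS} proved it for $X_\eta$ when the Toeplitz sequence $\eta^*$ generating the minimal subset of $X_\eta$ is regular. Cellarosi~\cite{Ce} treated coprime families in number fields.

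Less is known for a non-zero potential $f$. An \emph{equilibrium state} is an invariant measure maximizing $h(\mu)+\int f\,d\mu$. Ku\l aga-Przymus, M.~D.~Lema\'nczyk and Rams~\cite{KLR} proved uniqueness for $f$ depending on one coordinate and computed the pressure for $f$ depending on two; see also Lin and Chen~\cite{LC}.

\paragraph{Admissible subshifts}
Both $\tX_\eta$ and $X_\sB$ have entropy $\bdelta(\cf_\sB)\log2$, where $\bdelta$ is logarithmic density \cite[Proposition~K]{BKKL}. The reason is Rogers' inequality: a union of residue classes with prescribed moduli is smallest when all the classes contain~$0$. Kasjan, Lema\'nczyk and Zuniga Alterman~\cite{KLZ} showed that $X_\sB$ is transitive exactly when $\sB$ is coprime. We know of no earlier description of the measures of maximal entropy of $X_\sB$ beyond the coprime case.

\subsection{Main results}
We extend \cite[Theorem~J]{BKKL} in two directions: to non-zero potentials, and to the larger space $X_\sB$.

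\subsubsection{Results on equilibrium states}
For a subshift $X$ and $f\in C(X)$, let
$$V_n(f):=\max_{1\le k\le n}\sup\Big\{\Big|\sum_{j=0}^{k-1}\big(f(S^jx)-f(S^jy)\big)\Big| : x,y\in X,\ x[0,k)=y[0,k)\Big\}.$$
This sequence is bounded when $f$ is H\"older. We will only need
\begin{equation}\label{Log}
\liminf_{n\to\infty}\frac{V_n(f)}{\log n}<1.\tag{L}
\end{equation}

\begin{Thx}\label{A}
Let $\sB\subset\N$.
\begin{enumerate}[(a)]
\item Every $f\in C(\tX_\eta)$ satisfying \eqref{Log} has a unique equilibrium state. The same holds on $X_\eta$ if $\eta^*$ is regular.
\item If $\sB$ is finite and $1\notin\sB$, then some $f\in C(\tX_\eta)$ with $V_n(f)/\log n\to1$ has more than one equilibrium state.
\end{enumerate}
\end{Thx}
For $f=0$, part (a) gives the intrinsic ergodicity theorems of \cite{BKKL,DKS}. Part (b) shows that the constant in \eqref{Log} is the best one valid for all $\sB$. We do not claim that it is best for each infinite $\sB$.

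\subsubsection{Results on admissible subshifts}
A set $\sB$ is \emph{taut} if deleting any element lowers $\bdelta(\cm_\sB)$. To every $\sB$ corresponds a taut set $\sB'$, its \emph{tautification}, recalled in Section~\ref{s:taut}. If $\sB$ is finite, or more generally \emph{thin} ($\sum_{b\in\sB}1/b<\infty$), then $\sB'=\sB$.

Let $\hZ=\prod_p\Z_p$ be the ring of profinite integers, with Haar measure $m$. A \emph{class} of modulus $b$ is a set $a+b\hZ$, and a \emph{system} is any set of classes.

\begin{Def}
For a system $\cC$ and $n\in\N$, let $\cC[n]$ be the set of members of $\cC$ whose moduli divide $n$. We regard it as a graph in which two classes are adjacent if they intersect. We call $\cC$ \emph{linked} if every $\cC[n]$ is connected. The empty graph counts as connected.
\end{Def}

Let $G_\sB=\prod_{b\in\sB}\Z/b\Z$, and let $G\subset G_\sB$ be the diagonal image of $\hZ$. For $r\in G_\sB$, put
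$$\cC_r:=\{r_b+b\hZ:b\in\sB\},\qquad W_r:=\hZ\setminus\bigcup_{b\in\sB}(r_b+b\hZ),\qquad \psi_r(z):=(\mathbf 1_{W_r}(z+n))_{n\in\Z}.$$
Let $\nu_r:=(\psi_r)_*m$, so that $\nu_0$ is the Mirsky measure $\nu_\eta$. Let $\kappa_r$ be the law of the sequence obtained from a $\nu_r$-random sequence by erasing each $1$ independently with probability $1/2$. Finally, let
$$E:=\{r\in G_\sB:\cC_r\text{ is linked}\}.$$
This is a closed set, it contains $G$, and $E+G=E$.

\begin{Thx}\label{B}
For every $\sB\subset\N$ we have $\cP(X_\sB)=\cP(X_{\sB'})$. If $\sB$ is taut, then $r\mapsto\kappa_r$ induces a homeomorphism of $E/G$ onto the set of ergodic measures of maximal entropy of $X_\sB$. In particular, for every $\sB$ this set of measures is compact and totally disconnected.
\end{Thx}

\begin{Example}
Let $\sB=\{6,10,15\}$. The coset $r+G$ is determined by the differences $r_6-r_{10}\bmod2$, $r_6-r_{15}\bmod3$ and $r_{10}-r_{15}\bmod5$. We have $r\in E$ exactly when at most one of them is non-zero. So $X_\sB$ has $1+1+2+4=8$ ergodic measures of maximal entropy.
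\end{Example}

Write $n^{(p)}$ for the largest divisor of $n$ coprime to the prime $p$. For $k\ge1$, let $\Gamma_\sB(p^k)$ be the graph on $\{b\in\sB:p^k\mid b\}$ in which $b$ and $c$ are adjacent if
$$p^{k-1}\lcm(b,c)^{(p)}\in\cf_\sB .$$

\begin{Thx}\label{C}
For every $\sB\subset\N$, the subshift $X_\sB$ is intrinsically ergodic if and only if all the graphs $\Gamma_{\sB'}(p^k)$ are connected.
\end{Thx}

\begin{Thx}\label{D}
For every $\sB\subset\N$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\sB'$ is pairwise coprime,
\item $\cP(X_\sB)=\cP(\tX_\eta)$,
\item every $f\in C(X_\sB)$ satisfying \eqref{Log} has a unique equilibrium state,
\item every locally constant $f$ on $X_\sB$ has a unique equilibrium state.
\end{enumerate}
\end{Thx}

Every cardinality that Theorem~\ref{B} permits occurs.

\begin{Propx}\label{E}
For each $n\in\N\cup\{\aleph_0,2^{\aleph_0}\}$ there is a thin set $\sB$, finite if $n$ is finite, such that $X_\sB$ has exactly $n$ ergodic measures of maximal entropy.
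\end{Propx}

\subsubsection{Number theoretical results}
Write $b(C)$ for the modulus of a class $C$. For a system $\cC$, put
$$U(\cC):=\bigcup_{C\in\cC}C,\qquad M(\cC):=\bigcup_{C\in\cC}b(C)\hZ.$$
Rogers' inequality \cite[pp.~242--244]{HR} states that
\begin{equation}\label{Rog}
m(U(\cC))\ge m(M(\cC))
\end{equation}
for finite $\cC$, repeated moduli being allowed. It extends to all systems by monotone convergence. See \cite{KK,Ku} for recent variants. We call $\cC$ \emph{extremal} if equality holds.

\begin{Thx}\label{F}
Every linked system is extremal. An extremal system is linked if it is finite, or if its set of moduli is taut.
\end{Thx}
Some hypothesis is needed in the converse. The system formed by $4\hZ$, $1+6\hZ$ and $p\hZ$ for all primes $p\ge5$ is extremal and is not linked.

\begin{Cor}\label{abund}
Let $\sB_{\mathbf A}$ be the primitive set whose positive multiples are the abundant numbers. Then $X_{\sB_{\mathbf A}}$ has $2^{\aleph_0}$ ergodic measures of maximal entropy.
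\end{Cor}
Only one of these measures lives on $\tX_\eta$. In particular $\tX_\eta\ne X_{\sB_{\mathbf A}}$, a point left open in~\cite{BKKL}. For the tautification of $\sB_{\mathbf A}$, the corresponding inequality of subshifts also follows from~\cite{KLZ}.

\subsection{Map of the paper}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Result}&\textbf{Proof}&\textbf{Main tools}\\ \hline
Theorem~\ref{A}&Section~\ref{s:A}&Proposition~\ref{splice}\\ \hline
Theorem~\ref{B}&Section~\ref{s:B}&Proposition~\ref{splice}, Theorem~\ref{F}\\ \hline
Theorem~\ref{C}, Proposition~\ref{E}&Section~\ref{s:C}&Theorem~\ref{B}\\ \hline
Theorem~\ref{D}&Section~\ref{s:D}&Theorem~\ref{A}, Lemma~\ref{read}\\ \hline
Theorem~\ref{F}&Section~\ref{s:F}&Rogers' inequality\\ \hline
Corollary~\ref{abund}&Section~\ref{s:ab}&Theorem~\ref{B}, Lemma~\ref{twist}\\ \hline
\end{tabular}
\end{center}

\section{Preliminaries}
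For a block $u$, we write $[u]=\{x:x[0,|u|)=u\}$. The zero sequence is denoted by $\mathbf 0$, and $v_p$ is the $p$-adic valuation. By the Chinese Remainder Theorem and compactness, pairwise intersecting classes have a common point. Thus $r\in G$ if and only if $r_b\equiv r_c\bmod\gcd(b,c)$ for all $b,c\in\sB$.

\subsection{Taut and Behrend sets}\label{s:taut}
By the Davenport--Erd\H os theorem, $\bdelta(\cm_\sA)=m(\bigcup_{a\in\sA}a\hZ)$ for every $\sA\subset\N$. A set $\sA\subset\N\setminus\{1\}$ is \emph{Behrend} if this number is $1$. We use the following known facts.
\begin{enumerate}[(T1)]
\item A finite union of sets that are not Behrend is not Behrend \cite[Corollary~0.14]{Ha}.
\item A set is taut if and only if it is primitive and contains no set $c\sA$ with $c\in\N$ and $\sA$ Behrend \cite[Corollary~0.19]{Ha}. In particular, thin primitive sets are taut.
\item For every $\sB$ there is a unique taut set $\sB'$ with $\cm_\sB\subset\cm_{\sB'}$ and the same Mirsky measure. It satisfies $\cP(\tX_\eta)=\cP(\tX_{\eta'})$, where $\eta'=\mathbf 1_{\cf_{\sB'}}$. For each $c\in\sB'\setminus\sB$ there is a Behrend set $\sA$ with $c\sA\subset\sB$ \cite[Theorems~C and~L, Section~4.2]{BKKL}.
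\item If $\sB$ is taut, then every open subset of $\hZ$ that meets $W_0$ meets it in a set of positive measure \cite[Theorem~A]{KKL}.
\end{enumerate}

\subsection{Measures between two bounds}
Let $\rho$ be an $S\times S$-invariant probability measure on pairs $\omega=(v,w)$ of $0$--$1$ sequences with $v\le w$. Let $\cP_\rho$ be the set of laws of $x$, taken over all stationary triples $(v,w,x)$ in which $(v,w)$ has law $\rho$ and $v\le x\le w$. This is the sandwich setting of~\cite{KLR}. We need two descriptions of invariant measures.
\begin{enumerate}[(M1)]
\item $\cP(\tX_\eta)=\cP_\rho$ for $\rho=\delta_{\mathbf 0}\otimes\nu_\eta$ \cite[Proposition~E and Theorem~I]{BKKL}.
\item If $\eta^*$ is regular, then $\cP(X_\eta)=\cP_\rho$ for a joining $\rho$ of the Mirsky measures $\nu_{\eta^*}$ and $\nu_\eta$ (\cite{DKS}; see also \cite[Section~1]{KLR}).
\end{enumerate}
The measures $\nu_r$, and Mirsky measures in particular, are factors of a group rotation. So they have zero entropy, and so does $\rho$ in (M1) and (M2).

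\section{Equilibrium states (proof of Theorem~\ref{A})}\label{s:A}
\subsection{Uniqueness}
Equilibrium states on a subshift exist, and almost all their ergodic components are equilibrium states. Hence Theorem~\ref{A}(a) follows from (M1), (M2) and the next result.

\begin{Prop}\label{splice}
Let $\rho$ have zero entropy, let $X$ be a subshift with $\cP_\rho\subset\cP(X)$, and let $f\in C(X)$ satisfy \eqref{Log}. Then at most one ergodic measure in $\cP_\rho$ attains
$$P:=\sup_{\mu\in\cP_\rho}\Big(h(\mu)+\int f\,d\mu\Big).$$
\end{Prop}
The idea of concatenating pieces typical for two competing measures is used by Pavlov~\cite{Pa}, who assumes a form of specification and a distortion bound $o(\log n)$ along a subsequence. Here we concatenate over a common sample of $\rho$, and we locate the joins accurately enough to reach the constant~$1$.

\begin{proof}
Suppose that distinct ergodic measures $\mu^0,\mu^1$ attain $P$. Let $\lambda^0,\lambda^1$ be the laws of stationary triples realizing them. For $i\in\Z$, read the superscripts of $\mu^i$ and $\lambda^i$ modulo~$2$. Fix a block $u$ with $\mu^0[u]\neq\mu^1[u]$. Fix $\vep\in(0,1/2)$ such that $V_n:=V_n(f)\le(1-2\vep)\log n$ for infinitely many $n$. Let $N\ge|u|$.

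\paragraph{Step 1: a new measure.}
Sample $\omega$ from $\rho$. Given $\omega$, sample independent sequences $x^i$, $i\in\Z$, so that $(\omega,x^i)$ has law $\lambda^i$. Independently of these and of one another, choose integers $c_i$ uniformly from $[2Ni,2Ni+N)$. Define $y$ by
$$y(k):=x^i(k)\quad\text{for }c_i\le k<c_{i+1}.$$
Each length $c_{i+1}-c_i$ is less than $3N$ and has mean $2N$. The sequence $y$ lies between the two coordinates of $\omega$, and the law of $(\omega,y)$ is invariant under the shift by $4N$. Averaging the law of $y$ over $4N$ consecutive shifts therefore gives a measure $\mu\in\cP_\rho$, with
$$h(\mu)=\lim_{n\to\infty}\frac1nH(y[0,n)),\qquad \int f\,d\mu=\lim_{n\to\infty}\frac1n\,\mathbb E\sum_{k=0}^{n-1}f(S^ky).$$
In particular, $y\in X$ almost surely. The Birkhoff sums of $f$ along $y$ and along $x^i$ over $[c_i,c_{i+1})$ differ by at most $V_{3N}$. Hence
\begin{equation}\label{energy}
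\int f\,d\mu\ge\frac12\Big(\int f\,d\mu^0+\int f\,d\mu^1\Big)-\frac{V_{3N}}{2N}.
\end{equation}

\paragraph{Step 2: locating $c_i$.}
Let $g_i=\pm\big(\mathbf 1_{[u]}-\frac12(\mu^0[u]+\mu^1[u])\big)$, with the sign chosen so that $\int g_i\,d\mu^{i-1}<0<\int g_i\,d\mu^i$. By the ergodic theorem there is $L$, independent of $N$ and $i$, such that with probability at least $1-\vep$,
\begin{equation}\label{good}
\sum_{k=0}^{\ell-1}g_i(S^{c_i+k}x^i)>0\quad\text{and}\quad\sum_{k=1}^{\ell}g_i(S^{c_i-k}x^{i-1})<-|u|\quad\text{for all }\ell>L.
\end{equation}
Let $\hat c_i$ be the first point at which the function
$$\Sigma(c):=\sum_{2Ni\le k<c}g_i(S^ky),\qquad c\in[2Ni,2Ni+N),$$
takes its minimum. It depends only on $y[2Ni,2N(i+1))$. On this interval, $y$ equals $x^{i-1}$ before $c_i$ and equals $x^i$ from $c_i$ on.

Assume \eqref{good}. If $c>c_i+L$, then $\Sigma(c)-\Sigma(c_i)$ is a sum of the first kind in \eqref{good}, so it is positive. If $c<c_i-L$, then $\Sigma(c_i)-\Sigma(c)$ differs from a sum of the second kind in fewer than $|u|$ terms, each by at most $1$, so it is negative. Thus $|\hat c_i-c_i|\le L$. Conditioning on whether this last inequality holds, we get
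\begin{equation}\label{fano}
H(c_i\mid\hat c_i)\le\log2+\log(2L+1)+\vep\log N.
\end{equation}

\paragraph{Step 3: entropy.}
Let $Y=y[0,2NK)$ and $\mathbf c=(c_0,\dots,c_{K-1})$. Then
$$H(Y)=H(Y\mid\mathbf c)+H(\mathbf c)-H(\mathbf c\mid Y).$$
We have $H(\mathbf c)=K\log N$, while $H(\mathbf c\mid Y)$ is at most $K$ times the right-hand side of \eqref{fano}. The sequence $H(x^i[0,\ell)\mid\omega)$ is subadditive in $\ell$, with growth rate $h(\lambda^i)-h(\rho)\ge h(\mu^i)$. So it is at least $\ell h(\mu^i)$. By conditional independence,
$$H(Y\mid\mathbf c)\ge H(Y\mid\mathbf c,\omega)\ge 2N\sum_{i=0}^{K-2}h(\mu^i).$$
Divide by $2NK$, let $K\to\infty$ and add \eqref{energy}. This gives
$$2N\Big(h(\mu)+\int f\,d\mu-P\Big)\ge(1-\vep)\log N-\log(4L+2)-V_{3N}.$$
Take a large $n$ with $V_n\le(1-2\vep)\log n$, and let $N=\lfloor n/3\rfloor$. Then the right-hand side is positive, contrary to the definition of $P$.
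\end{proof}

\subsection{Optimality of the constant}
\begin{proof}[Proof of Theorem~\ref{A}(b)]
We pull back a potential of the type introduced by Hofbauer~\cite{Ho}. Let $q_\ell=c/((\ell+1)\log^2(\ell+1))$ for $\ell\ge1$, where $c$ is chosen so that $\sum q_\ell=1$. For $y\in\{0,1\}^\Z$ and $k=\inf\{j\ge0:y(j)=1\}$, put
$$F(y):=\begin{cases}\log q_1,&k=0,\\ \log(q_{k+1}/q_k),&1\le k<\infty,\\ 0,&k=\infty.\end{cases}$$
Then $F$ is continuous, and its sum along a block $0^{\ell-1}1$ is $\log q_\ell$. Let $\nu\ne\delta_{\mathbf 0}$ be ergodic, and let $(p_\ell)$ be the distribution of the return time to $[1]$. By Abramov's formula and Jensen's inequality,
$$h(\nu)+\int F\,d\nu\le\nu[1]\sum_\ell p_\ell\log\frac{q_\ell}{p_\ell}\le0.$$

Let $L=\lcm\sB$ and $\pi(x)(k):=x(k)+x(k+L)\bmod2$. The map $\pi$ is $2^L$-to-one, so it preserves the entropy of invariant measures. Hence $f:=F\circ\pi$ satisfies $h(\mu)+\int f\,d\mu\le0$ on $\cP(\tX_\eta)$. Since $\eta$ has period $L$, equality holds for both $\delta_{\mathbf 0}$ and $\nu_\eta$. These measures differ because $1\notin\sB$.

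Suppose that $x,x'$ agree on $[0,k)$, where $k\le n$. Then $\pi(x),\pi(x')$ agree on $[0,k-L)$. The terms of the two Birkhoff sums coincide up to the last $1$ of $\pi(x)$ in this interval. In either sum, the remaining $j\le n$ terms from this interval add up to $0$ or to $\log(q_{a+j}/q_a)$ for some $a\ge1$. As $\log q_\ell$ is decreasing and convex, this number lies in $[\log(q_{n+1}/q_1),0]$. At most $L$ terms are left. Therefore $V_n(f)\le\log n+2\log\log n+O(1)$. By part (a), $V_n(f)/\log n\to1$.
\end{proof}

\section{Equality in Rogers' inequality (proof of Theorem~\ref{F})}\label{s:F}
We use the slicing that underlies the usual proof of \eqref{Rog}. For a set $Q$ of primes, write $\hZ=\Z_Q\times\Z^{(Q)}$, where the first factor collects the primes in $Q$. Split classes and integers accordingly, as $C=C_Q\times C^{(Q)}$ and $b=b_Qb^{(Q)}$. For $x\in\Z_Q$ and $y\in\Z^{(Q)}$, define systems
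$$\cC_x:=\{\Z_Q\times C^{(Q)}:C\in\cC,\ x\in C_Q\},\qquad\cC^y:=\{C_Q\times\Z^{(Q)}:C\in\cC,\ b(C)^{(Q)}\mid y\}.$$
By Fubini's theorem and \eqref{Rog},
\begin{equation}\label{chain}
\begin{split}
m(U(\cC))=\int m(U(\cC_x))\,dx&\ge\int m(M(\cC_x))\,dx\\
&=\int m(U(\cC^y))\,dy\ge\int m(M(\cC^y))\,dy=m(M(\cC)).
\end{split}
\end{equation}
The two middle integrals both equal the measure of $\bigcup_C C_Q\times b(C)^{(Q)}\Z^{(Q)}$.

\subsection{Finite systems}
Let $\cC$ be finite and non-empty, and let $Q=\{p\}$. Put $v(C):=v_p(b(C))$ and $K:=\max_Cv(C)$. The sets $C_p\subset\Z_p$ are balls of measure $p^{-v(C)}$, and any two of them are disjoint or nested. The integrands in \eqref{chain} are locally constant. Hence $\cC$ is extremal if and only if both of the following hold:
\begin{enumerate}[(i)]
\item every $\cC_x$ is extremal;
\item for every $y$, if there are classes $C\in\cC$ with $b(C)^{(p)}\mid y$, then one of their balls $C_p$ contains all the others.
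\end{enumerate}
The sets of classes occurring in (ii) are exactly the sets $\cC[p^Kk]$ with $p\nmid k$.

\begin{Lemma}\label{suff}
A finite linked system is extremal.
\end{Lemma}
\begin{proof}
We use induction on the number of primes dividing the moduli. The case of no primes is trivial. Let $p$ be one of these primes, and let $p\nmid k$ with $\cC[p^Kk]\neq\emptyset$. The maximal balls among the $C_p$, $C\in\cC[p^Kk]$, are disjoint. The balls of two intersecting classes lie in the same maximal ball. By connectedness there is only one maximal ball, say $D_p$ with $D\in\cC[p^Kk]$. This gives (ii).

For (i), it is enough by induction to show that each $\cC_x$ is linked. This will follow if, for each $k$ as above, every member $C$ of
$$\cD:=\{C\in\cC[p^Kk]:x\in C_p\}$$
is joined to $D$ by a path in $\cD$. We prove this by induction on $v(C)$. There is a path from $C$ to $D$ in $\cC[p^{v(C)}k]$. As long as the valuations along it equal $v(C)$, the balls equal $C_p$, so the path stays in $\cD$. If the valuation never drops, we are done. Otherwise, the first class of smaller valuation has a ball containing $C_p$. It therefore belongs to $\cD$, and the inductive hypothesis applies to it.
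\end{proof}

\begin{Lemma}\label{trunc}
If $\cC$ is finite and extremal, then so is $\cC[n]$ for every $n$.
\end{Lemma}
\begin{proof}
It suffices to show that $\cD:=\{C\in\cC:v(C)<K\}$ is extremal whenever $K\ge1$. Indeed, $\cC[n]$ is obtained by repeating this operation for various primes $p$. Condition (ii) passes from $\cC$ to $\cD$, because the largest ball has the least valuation.

To check (i), fix $x\in\Z_p$ and let $x':=x+p^{K-1}$. Then $\cD_x\subset\cC_x\cap\cC_{x'}$. Moreover,
$$M(\cC_x)\cap M(\cC_{x'})=M(\cD_x).$$
To see this, take a point of the left-hand side and let $y$ be its second coordinate. The largest ball given by (ii) for $y$ contains both $x$ and $x'$, so it comes from a member of $\cD$. The other inclusion is clear.

Now $\cC_x$ and $\cC_{x'}$ are extremal. Applying \eqref{Rog} to their union, we obtain
\begin{align*}
m(U(\cD_x))&\le m(U(\cC_x))+m(U(\cC_{x'}))-m(U(\cC_x\cup\cC_{x'}))\\
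&\le m(M(\cC_x))+m(M(\cC_{x'}))-m(M(\cC_x\cup\cC_{x'}))=m(M(\cD_x)).
\end{align*}
So $\cD_x$ is extremal.
\end{proof}

\begin{Lemma}\label{nec}
A finite extremal system is linked.
\end{Lemma}
\begin{proof}
Suppose that $\cC[n]$ splits into non-empty parts $\cD_1,\cD_2$ with $U(\cD_1)\cap U(\cD_2)=\emptyset$. Both $M(\cD_1)$ and $M(\cD_2)$ contain $n\hZ$. Hence
$$m(U(\cC[n]))\ge m(M(\cD_1))+m(M(\cD_2))>m(M(\cC[n])),$$
which contradicts Lemma~\ref{trunc}.
\end{proof}

\subsection{General case}
\begin{proof}[Proof of Theorem~\ref{F}]
If $\cC$ is linked, then so is each of the finite systems $\cC[n!]$. They are extremal by Lemma~\ref{suff} and increase to $\cC$, so $\cC$ is extremal. The finite case of the converse is Lemma~\ref{nec}.

Let $\cC$ be extremal, with a taut set of moduli $\sB$. Fix $n$, and let $Q$ be the set of its prime divisors. By \eqref{chain}, the system $\cC^y$ is extremal for almost every $y$. Consider
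$$\sA:=\bigcup_{c\mid n}\sA_c,\qquad\text{where }\sA_c:=\{b^{(Q)}:b\in\sB,\ b_Q=c\}\setminus\{1\}.$$
Since $c\sA_c\subset\sB$, facts (T1) and (T2) show that $\sA$ is not Behrend. We can therefore choose $y$ that is divisible by no element of $\sA$ and for which $\cC^y$ is extremal. For this $y$ we have $\cC^y[n]=\cC[n]$.

The moduli of $\cC^y$ are composed of the finitely many primes in $Q$. By Dickson's lemma, only finitely many of them are minimal under divisibility. So there is a finite system $\cD$ with $\cC[n]\subset\cD\subset\cC^y$ and $M(\cD)=M(\cC^y)$. It is extremal, because
$$m(U(\cD))\le m(U(\cC^y))=m(M(\cD)).$$
By Lemma~\ref{nec}, the graph $\cC[n]=\cD[n]$ is connected.
\end{proof}

\section{Invariant measures on admissible subshifts (proof of Theorem~\ref{B})}\label{s:B}
\subsection{Reduction to the taut case}
For a closed set $R\subset G_\sB$, the set
$$Z_R:=\{(r,z,x)\in R\times\hZ\times\{0,1\}^\Z:x\le\psi_r(z)\}$$
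is compact and invariant under $(r,z,x)\mapsto(r,z+1,Sx)$. Its projection to the last coordinate is a hereditary subshift, which we denote by $X(R)$. Thus $x\in X(R)$ exactly when, for some $r\in R+G$, the support of $x$ misses $r_b\bmod b$ for every $b\in\sB$. In particular, $X(G_\sB)=X_\sB$. Write $\cP_r$ for $\cP_\rho$ with $\rho=\delta_{\mathbf 0}\otimes\nu_r$. Clearly $\cP_r\subset\cP(X(\{r\}))$.

\begin{Lemma}\label{lift}
Each ergodic measure on $X(R)$ belongs to $\cP_r$ for some $r\in R$. In particular, $\cP(X(\{0\}))=\cP(\tX_\eta)$.
\end{Lemma}
\begin{proof}
Lift the measure to an ergodic measure on $Z_R$. The coordinate $r$ is invariant, hence almost surely constant. The coordinate $z$ has law $m$ by unique ergodicity. So $(\mathbf 0,\psi_r(z),x)$ is the required triple. The second assertion follows from (M1).
\end{proof}

\begin{Lemma}\label{tautif}
For every $\sB$, we have $\cP(X_\sB)=\cP(X_{\sB'})$.
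\end{Lemma}
\begin{proof}
Each element of $\sB$ has a divisor in $\sB'$, so $X_{\sB'}\subset X_\sB$. By Lemma~\ref{lift} and heredity, it remains to show that $\nu_r(X_{\sB'})=1$ for every $r\in G_\sB$. For this it suffices to find, for each $c\in\sB'$, a class of modulus $c$ that meets $W_r$ in a null set.

This is clear if $c\in\sB$. Otherwise, by (T3), $c\sA\subset\sB$ for a Behrend set $\sA$. By (T1) we may shrink $\sA$ so that all $r_{ca}$, $a\in\sA$, have the same residue $s$ modulo~$c$. The map $z\mapsto(z-s)/c$ from $s+c\hZ$ onto $\hZ$ sends $r_{ca}+ca\hZ$ to a class of modulus $a$. By \eqref{Rog}, these images cover almost all of $\hZ$. So $m(W_r\cap(s+c\hZ))=0$.
\end{proof}

\subsection{Taut case}
\begin{Lemma}\label{read}
Let $\sB$ be taut and $r\in E$. For $\kappa_r$-almost every $x$, the support of $x$ misses exactly one residue modulo each $b\in\sB$, and these residues form an element of $r+G$. Consequently, $\kappa_r(X(R))=0$ for every closed $R$ disjoint from $r+G$.
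\end{Lemma}
\begin{proof}
Let $b\in\sB$, and let $C\ne r_b+b\hZ$ be a class of modulus $b$. By primitivity, $(\cC_r\cup\{C\})[b]$ consists of two disjoint classes. By Theorem~\ref{F}, the system $\cC_r$ is extremal and $\cC_r\cup\{C\}$ is not. They have the same moduli, so $m(W_r\cap C)>0$.

Hence, for almost every $z$, there are infinitely many $n$ with $z+n\in W_r\cap C$. Almost surely, one of the corresponding ones of $\psi_r(z)$ is not erased. So the only residue missed modulo $b$ is $r_b-z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{tautif}, we may assume that $\sB$ is taut. Since $\nu_r$ has zero entropy, every $\mu\in\cP_r$, realized by a triple $(\mathbf 0,w,x)$, satisfies
$$h(\mu)\le H(x(0)\mid w(0))\le m(W_r)\log2=h(\kappa_r).$$
The measure $\kappa_r\in\cP_r$ is ergodic, being a factor of the product of an ergodic rotation and a Bernoulli shift. By Proposition~\ref{splice} with $f=0$, it is the only ergodic member of $\cP_r$ with entropy $m(W_r)\log2$.

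By \eqref{Rog} and Theorem~\ref{F}, we have $m(W_r)\le m(W_0)$, with equality exactly when $r\in E$. So Lemma~\ref{lift} shows that the ergodic measures of maximal entropy of $X_\sB$ are the $\kappa_r$ with $r\in E$. Adding an element of $G$ to $r$ translates $W_r$ and does not change $\kappa_r$. By Lemma~\ref{read}, different cosets in $E/G$ give different measures.

Since $E/G$ is compact, it remains to prove continuity. Fix $r\in E$ and put $W^K:=\hZ\setminus\bigcup_{b\in\sB,\,b\le K}(r_b+b\hZ)$. Suppose that $r'\in E$ agrees with $r$ for $b\le K$. Then $W_r$ and $W_{r'}$ are subsets of $W^K$ of equal measure. Hence, for every block $u$,
$$|\kappa_r[u]-\kappa_{r'}[u]|\le|u|\,m(W_r\triangle W_{r'})\le2|u|\,m(W^K\setminus W_r),$$
which tends to $0$ as $K\to\infty$. Finally, $E/G$ is totally disconnected, since it lies in the profinite group $G_\sB/G$.
\end{proof}

\section{Intrinsic ergodicity}\label{s:C}
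\subsection{The criterion (proof of Theorem~\ref{C})}
By Theorem~\ref{B}, we may assume that $\sB$ is taut, and we have to decide when $E=G$. Theorem~\ref{C} thus follows from the next two lemmas. We write $\Gamma$ for $\Gamma_\sB$.

\begin{Lemma}
If all the graphs $\Gamma(p^k)$ are connected, then $E=G$.
\end{Lemma}
\begin{proof}
Let $r\in E$, let $b,c$ be adjacent in $\Gamma(p^k)$, and put $n=\lcm(b,c)$. Since $p^{k-1}n^{(p)}\in\cf_\sB$, every element of $\sB$ dividing $n$ is a multiple of $p^k$. So intersecting members of $\cC_r[n]$ have the same residue modulo $p^k$. As $\cC_r[n]$ is connected, $r_b\equiv r_c\bmod p^k$. As $\Gamma(p^k)$ is connected, this congruence holds for all $b,c\in\sB$ divisible by $p^k$. Hence $r\in G$.
\end{proof}

\begin{Lemma}\label{twist}
Let $p$ be a prime and $J\subset\N$. If $\Gamma(p^k)$ is disconnected for every $k\in J$, then $|E/G|\ge2^{|J|}$.
\end{Lemma}
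\begin{proof}
Let $T$ be the closed subgroup of those $r\in G_\sB$ for which
\begin{itemize}
\item $r_b\equiv0\bmod b^{(p)}$ for every $b\in\sB$,
\item for every $k\ge1$, the residue $r_b\bmod p^k$ is constant on each component of $\Gamma(p^k)$.
\end{itemize}
We first show that $T\subset E$. Let $r\in T$ and $\cC_r[n]\ne\emptyset$. Among the elements of $\sB$ dividing $n$, choose $c$ with $k:=v_p(c)$ least. Let $b\in\sB$ divide $n$. If $k\ge1$, then $p^{k-1}n^{(p)}\in\cf_\sB$, so $b$ and $c$ are equal or adjacent in $\Gamma(p^k)$. Thus $r_b\equiv r_c\bmod p^k$, and this is also true for $k=0$. Hence $r_c+c\hZ$ meets every member of $\cC_r[n]$, and $r\in E$.

For $k\in J$, fix a component $\Lambda_k$ of $\Gamma(p^k)$. Define $\tau^k\in G_\sB$ by $\tau^k_b=0$ for $b\notin\Lambda_k$, and by
$$\tau^k_b\equiv p^{k-1}\bmod p^{v_p(b)},\qquad\tau^k_b\equiv0\bmod b^{(p)}\qquad\text{for }b\in\Lambda_k.$$
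For $j<k$, it vanishes modulo $p^j$ on $\Gamma(p^j)$. For $j\ge k$, the graph $\Gamma(p^j)$ is a subgraph of $\Gamma(p^k)$, so each of its components lies inside or outside $\Lambda_k$. Hence $\tau^k\in T$.

For $I\subset J$, the sum $\sum_{k\in I}\tau^k$ is finite in each coordinate and belongs to $T$. Take two different subsets of $J$, and let $k$ be the least element of their symmetric difference. Modulo $p^k$, the difference of the two sums is $\pm p^{k-1}$ on $\Lambda_k$ and $0$ on the other components of $\Gamma(p^k)$. So it does not belong to $G$.
\end{proof}

\subsection{Examples (proof of Proposition~\ref{E})}
\paragraph{Construction.}
Let $Q$ be a non-empty thin set of primes, and let $\mathcal E$ be a family of non-empty finite sets with union $Q$. Choose distinct primes $t$ and $s_e$, $e\in\mathcal E$, outside $Q$, with $\sum_e1/s_e<\infty$. Put
$$\beta_p:=tp,\qquad\gamma_e:=s_e\prod_{p\in e}p,\qquad\sB:=\{\beta_p:p\in Q\}\cup\{\gamma_e:e\in\mathcal E\}.$$
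This set is primitive and thin, hence taut.

\begin{Lemma}\label{hyper}
For this $\sB$, the set $E/G$ is in bijection with the set of all $u\in\prod_{p\in Q}\Z/p\Z$ that vanish somewhere on each $e\in\mathcal E$.
\end{Lemma}
\begin{proof}
Let $r\in E$. The least common multiple of two numbers $\beta_p$ has no third divisor in $\sB$, so their classes intersect. The same is true of two numbers $\gamma_e$. After subtracting an element of $G$, we may therefore assume that
$$r_{\gamma_e}=0\text{ for all }e,\qquad r_{\beta_p}\equiv0\bmod t\text{ for all }p.$$
A coset of $G$ has at most one representative of this form, because $\mathcal E$ covers $Q$. Such elements $r$ correspond bijectively to the vectors $u$ given by $u_p:=r_{\beta_p}\bmod p$.

For $r$ of this form, the classes of the $\beta_p$ meet one another, and so do the classes of the $\gamma_e$. So $\cC_r[n]$ is connected when $t\nmid n$. The divisors of $t\gamma_e$ in $\sB$ are $\gamma_e$ and the $\beta_p$ with $p\in e$. Hence $\cC_r[t\gamma_e]$ is connected exactly when $u_p=0$ for some $p\in e$. If this holds for all $e$ and $t\mid n$, then the class of each $\gamma_e$ dividing $n$ meets the class of some $\beta_p$ dividing $n$. So $\cC_r[n]$ is connected.
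\end{proof}

\begin{proof}[Proof of Proposition~\ref{E}]
We use Theorem~\ref{B} and Lemma~\ref{hyper} with $Q=Q_0\cup\{q\}$, where $q\notin Q_0$. Let $\mathcal E$ consist of $\{q\}$ and all two-element subsets of $Q$. Then
$$|E/G|=1+\sum_{p\in Q_0}(p-1).$$
Let $p_k$ be the $k$-th prime and $a_k=p_k-1$. We have $a_1=1$, and $a_{k+1}\le2a_k$ by Bertrand's postulate. Hence $a_{k+1}\le1+a_1+\dots+a_k$, and every non-negative integer is a sum of distinct numbers $a_k$. So finite sets $Q_0$ give every $n\in\N$.

An infinite thin $Q_0$ gives $\aleph_0$. With the same $Q_0$, let $\mathcal E$ consist of $\{q\}$ and the pairs $\{p,q\}$, $p\in Q_0$. Then the $u_p$, $p\in Q_0$, are unrestricted, which gives $2^{\aleph_0}$.
\end{proof}

\section{Equilibrium states revisited (proof of Theorem~\ref{D})}\label{s:D}
Theorem~\ref{A} gives (b) $\Rightarrow$ (c), and (c) $\Rightarrow$ (d) is clear. By (T3) and Lemma~\ref{tautif}, conditions (a), (b) and (d) do not change when $\sB$ is replaced by $\sB'$. So from now on let $\sB$ be taut. If $\sB$ is coprime, then $G=G_\sB$ and $X_\sB=X(\{0\})$. Thus Lemma~\ref{lift} gives (a) $\Rightarrow$ (b). The next two lemmas complete the proof.

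\begin{Lemma}
Condition (d) implies (b).
\end{Lemma}
\begin{proof}
Suppose that (b) fails. By Lemma~\ref{lift}, there are an ergodic $\mu\in\cP(X_\sB)$ and a block $u$ that does not occur in $X(\{0\})$, with $\mu[u]>0$. Let $R$ be the set of those $r$ for which $u$ occurs in $X(\{r\})$. It is the projection of the compact set $\{(r,z,x)\in Z_{G_\sB}:x\in[u]\}$, so it is closed. It is disjoint from $G$. Every point of $X_\sB$ in which $u$ occurs lies in $X(R)$. So every ergodic measure giving positive mass to $[u]$ is carried by $X(R)$.

Let $h_0=h(\kappa_0)$ be the entropy of $X_\sB$, and let $P(t)$ be the pressure of $t\mathbf 1_{[u]}$ on $X(R)$. The function $P$ is continuous, $P(0)\le h_0$, and $P(t)\ge t\mu[u]$. Choose $t\ge0$ with $P(t)=h_0$. Ergodic measures not carried by $X(R)$ give no mass to $[u]$, so the pressure of $t\mathbf 1_{[u]}$ on $X_\sB$ is also $h_0$. It is attained both by $\kappa_0$ and by a measure on $X(R)$. These differ by Lemma~\ref{read}, so (d) fails.
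\end{proof}

\begin{Lemma}
Condition (b) implies (a).
\end{Lemma}
\begin{proof}
Assume (b), and suppose that distinct $b_1,b_2\in\sB$ have a common prime factor. Label them so that $v_2(b_1)\le v_2(b_2)$. Let $r_{b_1}=1$, and let $r_b=0$ for all other $b$. Put $C=1+b_1\hZ$.

By (b), $\nu_r$ is carried by $X(\{0\})$. So for almost every $z$ there is $z'$ with $\psi_r(z)\le\psi_0(z')$. Choose such a $z$ whose orbit meets every set of positive measure of the form $W_r\cap D$, with $D$ a class. Put $t=z-z'$. The orbit of $z$ avoids $W_r\cap(t+b\hZ)$, and hence
\begin{equation}\label{null}
m(W_r\cap(t+b\hZ))=0\quad\text{for all }b\in\sB.
\end{equation}
By tautness, $m(W_r\cap b_1\hZ)>0$. Therefore $b_1\nmid t$. Since $W_0\setminus C\subset W_r$, it follows from \eqref{null} and (T4) that
\begin{equation}\label{incl}
W_0\cap(t+b\hZ)\subset C\quad\text{for all }b\in\sB.
\end{equation}

Suppose that $b\in\sB$ does not divide $t$. Then $g=\gcd(t,b)$ is a proper divisor of $b$, so $g\in\cf_\sB$. The class $t+b\hZ$ contains a point $y$ equal to $g$ times a unit of $\hZ$. For every unit $e\equiv1\bmod b$, the point $ye$ lies in $W_0\cap(t+b\hZ)$. By \eqref{incl},
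\begin{equation}\label{units}
ye\equiv1\bmod b_1\quad\text{for every unit }e\equiv1\bmod b.
\end{equation}
Taking $b=b_1$ and $e=1$, we get $t\equiv1\bmod b_1$. Since $\gcd(b_1,b_2)>1$, this gives $b_2\nmid t$. So \eqref{units} applies to $b=b_2$, and every unit congruent to $1$ modulo $b_2$ is congruent to $1$ modulo $b_1$.

However, $b_1\nmid b_2$, so there is an odd prime $q$ with $v_q(b_1)>v_q(b_2)$. Consider the unit whose $q$-component is $1+q^{v_q(b_2)}$ and whose other components are $1$. It is congruent to $1$ modulo $b_2$ but not modulo $b_1$, a contradiction.
\end{proof}

\section{Abundant numbers (proof of Corollary~\ref{abund})}\label{s:ab}
Let $a(n)=\sum_{d\mid n}1/d$, so that $n$ is abundant when $a(n)>2$. Let $\sN$ be the set of minimal elements of $\{n:a(n)\ge2\}$ under divisibility. Erd\H os~\cite{Er} proved that $\sN$ is thin, so it is taut.

We have $\cm_{\sB_{\mathbf A}}\subset\cm_\sN$. If $c\in\sN$, then $cp$ is abundant for every prime $p$, and the classes $cp\hZ$ cover almost all of $c\hZ$. So $\sB_{\mathbf A}$ and $\sN$ have the same Mirsky measure, and $\sB_{\mathbf A}'=\sN$ by (T3). In view of Theorem~\ref{B} and Lemma~\ref{twist}, the corollary follows from the next lemma.

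\begin{Lemma}
For every $k\ge1$, the graph $\Gamma_\sN(5^k)$ is disconnected.
\end{Lemma}
\begin{proof}
The function $a$ is multiplicative, and $a(5^j)<5/4$ for all $j$. So every vertex $b$ satisfies $a(b^{(5)})>8/5$. If $b$ is odd and $c$ is even, then
$$a(\lcm(b,c)^{(5)})\ge a(2b^{(5)})>\tfrac32\cdot\tfrac85>2.$$
Hence no edge joins an odd vertex to an even one. It remains to find vertices of both parities.

Since $\sum_p1/p=\infty$, the values of $a$ at square-free integers coprime to $10$ are dense in $[1,\infty)$. The interval $[2/a(5^k),2/a(5^{k-1}))$ has positive length and lies in $(8/5,2)$. So there are $n_1,n_2$ coprime to $10$ such that both $n=n_1$ and $n=2n_2$ satisfy
$$a(5^{k-1}n)<2\le a(5^kn).$$
In either case $5^kn$ has a divisor $b\in\sN$, and $5^k\mid b$. For $n=n_1$, this divisor is odd. For $n=2n_2$ it is even, because $a(5^kn_2)<\frac54\cdot\frac23\cdot2<2$.
\end{proof}

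\end{document}
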